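\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\noindent\textbf{Proof: }\ignorespaces}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\dev}{\mathrm{dev}}
\newcommand{\capa}{\mathrm{cap}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}

\title{\Large A Tutte--Berge Formula for Even Delta-Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the following common generalization of matching and matroid intersection. Each vertex of a graph has an even $\Delta$-matroid on its incident edges and picks one of its feasible sets. An edge is inconsistent if exactly one of its ends picks it. Kazda, Kolmogorov and Rol\'inek showed how to minimize the number of inconsistent edges, and left open whether this number obeys an analogue of the Tutte--Berge formula. We prove that it does. The minimum equals the maximum, over families of disjoint ``odd'' edge sets, of the number of sets minus the total capacity of the vertices, where each capacity depends on one $\Delta$-matroid only. An optimal family can be found in polynomial time, and it yields an Edmonds--Gallai structure theorem. In addition, we prove a weighted formula with a laminar dual, valid for all valuated $\Delta$-matroids. It extends Edmonds' description of the perfect matching polytope to even $\Delta$-matroid constraints, and gives a weight-splitting theorem for two valuated $\Delta$-matroids.
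\end{abstract}

\section{Introduction}

Matching theory has an algorithmic side and a structural side. The blossom algorithm \cite{Ed1} finds a maximum matching. The Tutte--Berge formula, the Edmonds--Gallai decomposition and the matching polytope \cite{Ed2} explain why no better one exists. Kazda, Kolmogorov and Rol\'inek \cite{KKR} extended the algorithm to \emph{edge CSPs} whose constraints are arbitrary even $\Delta$-matroids, given as lists. They posed the extension of the Tutte--Berge formula as an open problem, and pointed to the treatment of several blossoms at once as an obstacle. This paper solves that problem and its weighted version.

More formally, write $\oplus$ for symmetric difference, omitting the braces around singletons. An \emph{even $\Delta$-matroid} is a nonempty family $M$ of subsets of a finite set with the following property: for $X,Y\in M$ and $a\in X\oplus Y$, some $b\in X\oplus Y$ with $b\ne a$ has $X\oplus a\oplus b\in M$. We say that we \emph{exchange $a$ from $X$ toward $Y$}, and call $b$ the \emph{partner}. The sizes of all members of $M$ have the same parity. The bases of a matroid are an example.

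An \emph{instance} has a set $V$ of vertices, a set $E$ of elements, and an even $\Delta$-matroid $M_v$ on $E$ for each $v\in V$. A \emph{labeling} $f$ picks a set $f_v\in M_v$ for each $v$. The elements of $\partial f=\bigoplus_v f_v$ are \emph{inconsistent}, and $f$ is a \emph{solution} if $\partial f=\emptyset$. The parity of $|\partial f|$ is the same for all labelings. The edge CSP of \cite{KKR} is the case where $(V,E)$ is a loopless multigraph and $M_v$ uses only edges at $v$. We let an element occur at any number of vertices, since this class of instances is closed under our contractions.

Our certificates are built from \emph{odd pairs} $Q=(K,T)$, where $\emptyset\ne K\subseteq E$, $T\subseteq V$ and $|T|$ is odd. The pair asks the vertices of $T$ to pick an odd number of elements of $K$, and all other vertices to pick an even number. Let $\dev_Q(v,S)$ be 1 if $v$ \emph{deviates} from this request by picking $S$, and 0 otherwise. Put $\dev_Q(f)=\sum_v\dev_Q(v,f_v)$. Counting modulo 2 shows that
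\begin{equation}\label{odd}
\dev_Q(f)+|\partial f\cap K|\quad\mbox{is odd, and hence at least 1.}
\end{equation}
A \emph{barrier} $\cB$ is a family of odd pairs whose sets $K$ are disjoint. The \emph{capacity} of a vertex is the greatest number of pairs on which it can deviate at once,
\[
\capa_v(\cB)=\max_{S\in M_v}\ \sum_{Q\in\cB}\dev_Q(v,S).
\]
By (\ref{odd}), every labeling satisfies
\begin{equation}\label{weak}
|\partial f|\ \ge\sum_{(K,T)\in\cB}|\partial f\cap K|\ \ge\ |\cB|-\sum_{Q\in\cB}\dev_Q(f)\ \ge\ |\cB|-\sum_{v\in V}\capa_v(\cB).
\end{equation}
The last quantity is the \emph{value} of $\cB$. It can be computed by reading each list $M_v$ once.

To illustrate, take a graph $G$ without isolated vertices and let each vertex pick exactly one incident edge. Then $\min|\partial f|$ is the number of vertices missed by a maximum matching. Given $U\subseteq V$, form a pair $(K,T)$ for each odd component $T$ of $G-U$, where $K$ consists of the edges with an end in $T$. Vertices of $U$ have capacity at most 1 and all others have capacity 0. So (\ref{weak}) includes the Tutte--Berge bound $\mathrm{odd}(G-U)-|U|$.

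Our approach resembles the treatment of two-processor scheduling by Chang, Gabow and Khuller \cite[Section 7]{CGK}. For a matching problem with local side constraints, they grow a Hungarian forest and read off a variant of the odd set cover, in which capacities are redefined to reflect the local constraints. We do the same, with capacities defined by the $\Delta$-matroids. The difficulty is to carry such a certificate back through the contraction of blossoms. We contract a blossom to a single element, which a vertex picks exactly when it picked an odd number of elements of the blossom. This creates no new constraint and discards no feasible set. Every barrier of the contracted instance is then a barrier of the original one, no matter how many blossoms meet at a vertex.

\medskip\noindent{\bf Main Results:}
\begin{enumerate}
\item In every instance, the minimum number of inconsistent elements equals the maximum value of a barrier (Theorem~\ref{TB}). This answers the question of \cite{KKR}.

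\item The barrier we construct covers exactly the elements that are inconsistent in some optimal labeling, and it characterizes all optimal labelings (Theorem~\ref{EG}). It can be found in polynomial time, even if some $\Delta$-matroids are given by lists and others by matrices over different finite fields (Section~\ref{sec:impl}).

\item The minimum cost of a solution equals the best lower bound obtained by weighting a laminar family of odd pairs. The costs may be linear or, more generally, valuated $\Delta$-matroids (Theorem~\ref{W}).

\item Consequently, the local constraints and the inequalities (\ref{odd}) give an exact linear programming formulation of the convex hull of the solutions of an edge CSP (Corollary~\ref{poly}). For two vertices we obtain a weight-splitting theorem (Section~\ref{sec:conn}).
\end{enumerate}

\subsection{Related Work}

Feder \cite{Feder} identified $\Delta$-matroids as the critical case of Boolean CSPs in which each variable occurs twice. Dvo\v r\'ak and Kupec \cite{DK} reduced the open cases of planar Boolean CSP to even $\Delta$-matroids, and these were solved in \cite{KKR}. That algorithm has since been applied to restricted $t$-matchings \cite{IKT}.

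The closest work to ours is \cite{KKR}. Ordering the links of a blossom by time of discovery, so as to exclude shortcuts, is their idea, and our Lemma~\ref{lift} is a variant of their contraction argument. Their contraction adds an ``exactly one'' constraint and keeps only sets that differ from the current labeling in at most one position on the blossom. It preserves the existence of an improvement, but it is not a relaxation of the instance.

Min--max formulas are known under additional assumptions. Lov\'asz \cite{Lov80} gave one for linear matroid parity, and Geelen, Iwata and Murota \cite{GIM} for linear $\Delta$-matroid parity. Both are stated in terms of a representation. Lov\'asz \cite{Lov97} proved a distance formula for a class of jump systems that covers $f$-factors and matroid intersection. Constraints that depend only on the degree form the general factor problem \cite{Cor}. With weights, there are algorithms for linear matroid parity \cite{IK} and for general factors (see \cite{Kob}). Frank \cite{Frank} and Murota \cite{Mur} proved weight splitting for matroids and valuated matroids. Inequality (\ref{odd}) has the form of the cycle inequalities of Barahona and Gr\"otschel \cite{BG}, applied to local parities. We know of no published min--max formula or polyhedral description for arbitrary even $\Delta$-matroid constraints.

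\section{Minimizing the Number of Inconsistent Elements}

We begin with contraction and blossoms, then state the algorithm and prove it correct.

For a partition $\cP$ of the ground set, let $\pi(S)$ be the set of blocks that contain an odd number of elements of $S$. The next lemma is a special case of the composition theorem of \cite{BC}.

\begin{lemma}\label{quot}
If $M$ is an even $\Delta$-matroid, so is $\{\pi(S):S\in M\}$.
\end{lemma}
\begin{proof}
Let $S,S'\in M$ and $A\in\pi(S)\oplus\pi(S')$. Pair up the elements of $S\oplus S'$ within each block, leaving one unpaired in each block of $\pi(S)\oplus\pi(S')$ and none elsewhere. Exchange the unpaired element of $A$ from $S$ toward $S'$. If the partner is paired, exchange its mate from the new set toward $S'$, and continue. The distance to $S'$ falls, so eventually the partner is the unpaired element of another block $B$. The final set has image $\pi(S)\oplus A\oplus B$.
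\end{proof}

For an instance $I$ and $C\subseteq E$, the \emph{contraction} $I/C$ applies Lemma~\ref{quot} to every $M_v$, with $C$ as the only nonsingleton block. An odd pair of $I/C$ \emph{expands} to an odd pair of $I$ by replacing the new element, if present, by $C$. A set $S$ deviates on the expanded pair exactly when $\pi(S)$ deviates on the original. So expansion preserves the value of a barrier.

Call the members of $V\times E$ \emph{wires}, and identify a labeling $f$ with $\{(v,e):e\in f_v\}$. The labelings form an even $\Delta$-matroid on the wires. Distinct wires $p,q$ are \emph{adjacent at $f$} if $f\oplus p\oplus q$ is a labeling, and then $\{p,q\}$ is a \emph{link}. By parity, $p$ and $q$ have the same vertex, and hence different elements. The link \emph{joins} these two elements, and \emph{flipping} it changes the consistency of both.

\begin{definition}
A sequence of disjoint links is \emph{staggered} if each link has an end, its \emph{head}, that is adjacent to no wire of a later link. A \emph{blossom} at $f$ is a set $C$ of at least two elements, exactly one of them inconsistent, together with $|C|$ disjoint links that join these elements in a cycle and are staggered in some order.
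\end{definition}

\subsection{Formal Algorithm Description}

The search grows a forest on the elements, with the inconsistent elements as roots. Every other element of the forest has one \emph{inner} wire, through which it was reached. All remaining wires of elements in the forest are \emph{outer}.

To \emph{scan} an outer wire $p$, first check whether it is adjacent to an outer wire. If so, the search stops, and that link is a \emph{collision}. Otherwise, for each wire $q$ adjacent to $p$ whose element is not in the forest, add the element by the link $\{p,q\}$ and make $q$ inner. These wires $q$ have distinct elements. Then mark $p$ as scanned. The search maintains the following property:
\begin{center}
$(*)$\quad Every wire adjacent to a scanned wire is inner.
\end{center}

\noindent\textbf{Algorithm} Improve$(I,f)$.
\begin{enumerate}
\item Scan outer wires until there is a collision or all of them are scanned.
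\item If there is no collision, return the barrier of Lemma~\ref{hung}.
\item If the collision joins two trees, flip it and the two paths to the roots. Return the resulting labeling.
\item Otherwise obtain $f'$ and a blossom $C$ from Lemma~\ref{coll}, and call Improve on $I/C$ and the image of $f'$. If the call returns a barrier, return its expansion. If it returns a labeling, return the labeling given by Lemma~\ref{lift}.
\end{enumerate}
We start from any labeling and repeat Improve until it returns a barrier.

\subsection{Analysis of the Algorithm}

\begin{lemma}\label{indep}
Let $\{p,q\}$ be a link at $f$. Let $X$ be a set of wires that contains neither $p$ nor any wire adjacent to $p$. For $Y\subseteq X$, the set $f\oplus Y$ is a labeling if and only if $f\oplus p\oplus q\oplus Y$ is.
\end{lemma}
\begin{proof}
No set $f\oplus p\oplus Y'$ with $Y'\subseteq X$ is a labeling, since exchanging $p$ from $f$ toward it would give a neighbor of $p$ in $X$. If $f\oplus Y$ is a labeling, exchange $p$ from it toward $f\oplus p\oplus q$. The partner must be $q$. If $f\oplus p\oplus q\oplus Y$ is a labeling, exchange $q$ from it toward $f$. The partner must be $p$.
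\end{proof}

In particular, flipping $\{p,q\}$ does not change the adjacencies within $X$. By induction on the length, the lemma also shows that \emph{flipping any subset of the links of a staggered sequence gives a labeling}.

\begin{lemma}\label{hung}
If the search ends without a collision, there is a barrier of value $|\partial f|$ whose sets $K$ are the single elements of the forest.
\end{lemma}
\begin{proof}
We first show that if $f\oplus X$ is a labeling, then $X$ has no more outer wires than inner wires. Take a smallest counterexample $X$. If it has an inner wire, exchanging that wire from $f\oplus X$ toward $f$ gives a smaller counterexample. So $X$ has an outer wire $p$ and no inner wire. Exchanging $p$ from $f$ toward $f\oplus X$ contradicts $(*)$.

For a root $e$ let $T_e=\{v:e\in f_v\}$. For an element $e$ with inner wire $(u,e)$ let $T_e=\{v:e\in f_v\}\oplus u$. Each $|T_e|$ is odd, so the pairs $(\{e\},T_e)$ form a barrier $\cB$. The deviations of $f$ occur exactly at the inner wires. When $f_v$ is replaced by another member of $M_v$, each changed outer wire adds a deviation and each changed inner wire removes one. By the first paragraph, $\capa_v(\cB)$ is the number of inner wires of $v$. The value of $\cB$ is therefore the number of roots.
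\end{proof}

\begin{lemma}\label{coll}
Step 3 returns a labeling with $|\partial f|-2$ inconsistent elements. A collision within one tree yields a labeling $f'$ with $|\partial f'|=|\partial f|$ and a blossom at $f'$.
\end{lemma}
\begin{proof}
Order the forest links by the time their outer ends were scanned, and put the collision last. Both ends of the collision are unscanned, by $(*)$, so it is disjoint from the forest links. A scanned wire $p$ is adjacent to no outer wire. Nor is it adjacent to a wire made inner in a later scan. Hence any forest links with distinct outer ends, followed by the collision, are staggered, with the outer ends as heads. This covers Step 3, where only the two roots change consistency.

Now let the collision close a cycle in one tree. Let $C$ be its set of elements, and $t$ the one nearest the root. Flip the links from the root to $t$, one at a time. By Lemma~\ref{indep}, each flip preserves all adjacencies among the wires of the rest of this path and of the cycle. We obtain $f_1$ with $|\partial f_1|=|\partial f|$ and $\partial f_1\cap C=\{t\}$.

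The links of the cycle are disjoint, except that the two at $t$ may be forest links with a common outer end. If they are disjoint, $C$ is a blossom at $f_1$. Otherwise call them $\{s,a\}$ and $\{s,a'\}$, and let $X$ be the set of wires of the other links of the cycle. No wire of $X$ is adjacent to $s$. So passing to $f'=f_1\oplus s\oplus a$ preserves the adjacencies within $X$. For every wire $x$ we have $f'\oplus a\oplus x=f_1\oplus s\oplus x$. Thus at $f'$ the wire $a$ is adjacent to $a'$ and to no wire of $X$. It follows that $C\setminus\{t\}$ is a blossom at $f'$, with $\{a,a'\}$ as its first link.
\end{proof}

\begin{lemma}\label{lift}
Let $C$ be a blossom at $f$, and $k=|\partial f|$. From a labeling of $I/C$ with fewer than $k$ inconsistent elements, we can construct such a labeling of $I$.
\end{lemma}
\begin{proof}
Let $e_0$ be the inconsistent element of $C$, and $Z$ the set of wires of the blossom's links. Let $g$ be a labeling of $I$ whose image is the given one. By parity $|\partial g\setminus C|\le k-2$, whereas $|\partial f\setminus C|=k-1$. Choose $e\in\partial f\setminus(C\cup\partial g)$, and a wire $p\in f\oplus g$ of $e$.

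\medskip\noindent\emph{Case 1: $p$ is adjacent to a wire of $Z$.}
If $p$ is adjacent to a head, let $q$ be the first such head in the staggered order. Otherwise let $q$ be the last wire of $Z$ adjacent to $p$. Replace the link containing $q$ by $\{p,q\}$. The sequence remains staggered: no earlier head is adjacent to $p$, and the new link has head $q$ in the first situation and $p$ in the second. The remaining old links form a path through all of $C$. Flip $\{p,q\}$ and the possibly empty subpath from $e_0$ to the element of $q$. This removes $e$ and $e_0$ from $\partial f$ and adds nothing.

\medskip\noindent\emph{Case 2: $p$ is adjacent to no wire of $Z$.}
Exchange $p$ from $f$ toward $g$, obtaining $f'=f\oplus p\oplus q$. By Lemma~\ref{indep} the blossom's links are still staggered links at $f'$. Let $e'$ be the element of $q$. If $e'\in\partial f$, then $|\partial f'|=k-2$. If $e'\in C\setminus\{e_0\}$, flip a path of the blossom from $e_0$ to $e'$, which again leaves $k-2$ inconsistent elements. Otherwise $|\partial f'|=k$ and $C$ is a blossom at $f'$, so we repeat the argument with $f'$. This terminates because $|f'\oplus g|<|f\oplus g|$.
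\end{proof}

\begin{theorem}\label{TB}
In every instance,
\[
\min_f|\partial f|\ =\ \max_{\cB}\Big(|\cB|-\sum_{v\in V}\capa_v(\cB)\Big),
\]
where $f$ ranges over labelings and $\cB$ over barriers.
\end{theorem}
\begin{proof}
Contracting a blossom reduces $|E|$ and preserves the number of inconsistent elements of the current labeling. By induction on $|E|$ and Lemmas \ref{hung}--\ref{lift}, Improve$(I,f)$ returns a better labeling or a barrier of value $|\partial f|$. For an optimal $f$ it must return a barrier. Inequality (\ref{weak}) completes the proof.
\end{proof}

\subsection{The Edmonds--Gallai Structure}

\begin{theorem}\label{EG}
Let $\cB$ be the barrier returned by the algorithm, and $D$ the union of its sets $K$.

$(i)$ A labeling $f$ is optimal if and only if $\partial f\subseteq D$, every $Q=(K,T)\in\cB$ has $\dev_Q(f)+|\partial f\cap K|=1$, and every $f_v$ attains $\capa_v(\cB)$.

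$(ii)$ $D$ is the set of elements that are inconsistent in some optimal labeling.
\end{theorem}
\begin{proof}
Part $(i)$ lists the conditions for equality in (\ref{weak}), and it gives one inclusion of $(ii)$. For the other, let $e\in D$ and let $k$ be the optimum. Add a new element $z$ and a new vertex $u$ with $M_u=\{\{z\},\{e\}\}$. Consider the final call of Improve and its recursive calls, and extend their labelings by $f_u=\{z\}$. Each now has $k+1$ inconsistent elements, and the blossoms remain blossoms.

In the innermost instance, the image of $e$ lies in the forest. Flip the path from its root to it and switch the choice of $u$. This leaves $k-1$ inconsistent elements. Applying Lemma~\ref{lift} to the contractions in reverse order gives a labeling of the enlarged instance with at most $k-1$. Its restriction $g$ to $V$ satisfies $|\partial g\oplus z|\le k-1$ or $|\partial g\oplus e|\le k-1$. As $|\partial g|\ge k$ and $z\notin\partial g$, the labeling $g$ is optimal and $e\in\partial g$.
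\end{proof}

\subsection{Polynomial Time Implementation}\label{sec:impl}

A \emph{parity oracle} for $M_v$ receives a partition of $E$ and a parity for each block. It returns a member of $M_v$ that meets each block with the given parity, or reports that there is none.

\begin{corollary}
An optimal labeling and an optimal barrier can be found in polynomial time with $O(|V||E|^4)$ calls to parity oracles. In particular the total time is polynomial if each $M_v$ is given by a list or by a linear representation over a finite field, which may depend on $v$.
\end{corollary}
\begin{proof}
Every instance in the recursion arises from the input by a partition of $E$. So one call tests an adjacency or finds a preimage of a feasible set. A search needs $O(|V||E|^2)$ calls, as does an application of Lemma~\ref{lift}. The recursion has depth at most $|E|$, and there are at most $|E|/2$ improvements.

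For a list the oracle is immediate. A linear $\Delta$-matroid has the form $\{X\oplus F:A[X]\mbox{ is nonsingular}\}$, for a set $F$ and a skew-symmetric matrix $A$ with zero diagonal. The sets with prescribed block parities form such a family over every field. Indeed, the matrix with $1$ above the diagonal and $-1$ below it represents all even subsets of a block. The oracle therefore has to find a common member of two linear $\Delta$-matroids over one field, which takes polynomial time \cite{GIM}.
\end{proof}

\noindent{\bf Remark:} A membership oracle would not suffice. The problem contains matroid parity, which needs exponentially many membership queries \cite{JK}.

\subsection{On Families That Are Not Even}

Call a family \emph{liftable} if adding a new element $z$ to its odd members gives an even $\Delta$-matroid. Examples are the independent sets of a matroid, and the sets whose size lies in a given interval.

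\begin{corollary}
The formula of Theorem~\ref{TB} holds whenever every $M_v$ is liftable.
\end{corollary}
\begin{proof}
Let $k$ be the optimum, and lift every $M_v$ with the same $z$. If necessary, toggle $z$ in all sets of one vertex, so that $|\partial f|\equiv k+1\pmod 2$ in the lifted instance. Its optimum is then at least $k+1$. Take an optimal barrier for it and delete the pair containing $z$, if there is one. What remains is a barrier of the original instance with value at least $k$.
\end{proof}

Some hypothesis is needed. Let $|E|=3$, let $M_u$ consist of the singletons, and let $M_v$ consist of all other subsets. The latter is a $\Delta$-matroid in the general sense, which also permits the exchange $X\oplus a$. The optimum is 1, but no barrier has positive value. If some set $K$ contains two elements, let $u$ pick the third element and let $v$ pick $E$. By (\ref{odd}) every pair then has a deviation. If all sets $K$ are singletons, let $u$ pick uniformly at random, and let $v$ pick $E$ with probability $1/3$ and $\emptyset$ otherwise. Every pair then has one deviation in expectation. In both cases the total capacity is at least $|\cB|$.

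\section{Solutions of Minimum Cost}

In this section each vertex pays for the set it picks. A \emph{valuation}, or valuated $\Delta$-matroid \cite{DW}, is a function $\omega$ from the subsets of a finite set to $\mathbb R\cup\{\infty\}$, not identically $\infty$, with the following property. If $\omega(X)$ and $\omega(Y)$ are finite and $a\in X\oplus Y$, then some $b\in X\oplus Y$ with $b\ne a$ has
\begin{equation}\label{val}
\omega(X\oplus a\oplus b)+\omega(Y\oplus a\oplus b)\le\omega(X)+\omega(Y).
\end{equation}
It is immediate that the minimizers of a valuation form an even $\Delta$-matroid. Valuations are closed under adding affine functions and taking direct sums. They are also closed under restriction to the subsets of a given set, provided some value stays finite. We use two published facts.
\begin{itemize}
\item[F1:] (Wenzel \cite{Wen}.) If $M$ is an even $\Delta$-matroid, the function that is 0 on $M$ and $\infty$ elsewhere is a valuation.
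\item[F2:] (Kobayashi, Murota and Tanaka \cite{KMT}, composition of M-convex functions, for 0--1 vectors.) Let $\omega_1,\omega_2$ be valuations on $W_1,W_2$. Unless it is identically $\infty$, the function
\[
X\mapsto\min_{Y\subseteq W_1\cap W_2}\big[\omega_1((X\cap W_1)\cup Y)+\omega_2((X\cap W_2)\cup Y)\big]
\]
is a valuation on $W_1\oplus W_2$.
\end{itemize}
By F1, a linear cost on an even $\Delta$-matroid is a valuation. For a partition $\cP$, the sets $S\cup\pi(S)$ form an even $\Delta$-matroid: they are the sets with even intersection with each block extended by its own name. So by F1 and F2, the \emph{quotient} $X\mapsto\min\{\omega(S):\pi(S)=X\}$ of a valuation $\omega$ is a valuation on $\cP$.

Let each vertex $v$ have a valuation $\omega_v$ on $E$, and let $M_v$ consist of its sets of finite value. Assume that a solution exists, so that every $|\partial f|$ is even. Let $\OPT$ be the least cost $\sum_v\omega_v(f_v)$ of a solution. For weights $y_Q\ge0$ on the odd pairs, define
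\[
c_y(f)=\sum_v\omega_v(f_v)-\sum_Q y_Q\,(\dev_Q(f)-1).
\]
The minimum of $c_y$ over all labelings separates over the vertices. It equals
\[
L(y)=\sum_Qy_Q+\sum_{v}\ \min_{S\in M_v}\Big(\omega_v(S)-\sum_Qy_Q\,\dev_Q(v,S)\Big).
\]
By (\ref{odd}), $L(y)\le\OPT$. We show that equality can be attained.

\subsection{The Weighted Formula}

The plan is to put weight on odd pairs with $|K|=1$ until two elements can be contracted without lowering the optimum. The first lemma lets us change a feasible set in one part of the ground set while keeping the rest fixed.

\begin{lemma}\label{split}
Let $N$ be an even $\Delta$-matroid, $A$ a subset of its ground set, and $\rho\notin A$ an element. Suppose that some member of $N$ avoids $\rho$, and that every such member has odd intersection with $A$. If $X,X'\in N$ have odd intersection with $A$, then $(X\setminus A)\cup(X'\cap A)\in N$.
\end{lemma}
\begin{proof}
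If $\rho\notin X$ let $\hat X=X$. Otherwise exchange $\rho$ from $X$ toward a member avoiding $\rho$, obtaining $\hat X=X\oplus\rho\oplus d$. By parity $d\notin A$. Define $\hat X'$ from $X'$ in the same way.

Repeatedly exchange elements of $A$ from $\hat X$ toward $\hat X'$. All the resulting sets avoid $\rho$, so every partner lies in $A$. We arrive at $Y=(\hat X\setminus A)\cup(X'\cap A)\in N$. If $\rho\notin X$ we are done. Otherwise exchange $d$ from $Y$ toward $X$. A partner in $A$ would give a member that avoids $\rho$ and has even intersection with $A$. So the partner is $\rho$, and the result is the required set.
\end{proof}

\begin{lemma}\label{merge}
If $|E|\ge2$, there are weights $y\ge0$ on the odd pairs with $|K|=1$, and distinct elements $e,b$, such that $c_y(f)\ge\OPT$ whenever $\partial f=\emptyset$ or $\partial f=\{e,b\}$.
\end{lemma}
\begin{proof}
Write $W_e$ for the set of wires of $e$. When $|K|=1$, $\dev_Q(f)$ is an affine function of the wire set $f$. So for the weights considered here, $c_y$ is a valuation on the wires.

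Fix $r\in E$. Call $f$ a \emph{near-solution with defect $e$} if $\partial f=\{r,e\}$, where $e\ne r$. Consider the following linear program in $y$ and $\mu$:
\[
\begin{array}{lll}
\mbox{maximize}&\mu\\
\mbox{subject to}&c_y(f)\ge\OPT&\mbox{for every solution $f$,}\\
&c_y(f)\ge\mu&\mbox{for every near-solution $f$,}\\
&\mu\le\OPT,\quad y\ge0.
\end{array}
\]
It is bounded, and it is feasible with $y=0$. Call a near-solution \emph{tight} if $c_y(f)=\mu$, and choose an optimum with the fewest tight near-solutions. If $\mu=\OPT$, then $r$ and any other element satisfy the lemma. So assume $\mu<\OPT$. There is then a tight $g$, say with defect $e$. Let $Q=(\{e\},\{v:e\in g_v\})$. This is an odd pair, and $\dev_Q(f)=|(f\oplus g)\cap W_e|$ for every $f$.

\medskip\noindent{\bf Claim.} \emph{Some tight $g'$ with defect $e$ has $\dev_Q(g')>0$.}

\medskip
Suppose not. Let $h$ be either a solution with $c_y(h)=\OPT$, or a tight near-solution with defect other than $e$. Then $h$ minimizes $c_y$ among the labelings with inconsistent set $\partial h$, and $\dev_Q(h)$ is odd.

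Assume that $\dev_Q(h)\ge3$. Take the quotient of $c_y$ whose blocks are the single wires of $W_e$ and the sets $W_{e'}$, $e'\ne e$. The images of $g$ and $h$ differ in $\dev_Q(h)$ wires of $W_e$ and in exactly one other block. Apply (\ref{val}) to one of these wires. We obtain labelings $g_1,h_1$ with
\[
c_y(g_1)+c_y(h_1)\le\mu+c_y(h).
\]
If the partner is a wire of $W_e$, then $\partial g_1=\partial g$, $\partial h_1=\partial h$ and $\dev_Q(g_1)=2$. If it is the other block, then $\partial h_1=\partial g$, $\partial g_1=\partial h$ and $\dev_Q(h_1)\ge2$. In either case one of the two labelings costs at least $c_y(h)$. The other is therefore tight, has defect $e$, and deviates on $Q$, contrary to our supposition.

So every such $h$ has $\dev_Q(h)=1$. Increase $y_Q$ slightly. This leaves $c_y(h)$ unchanged, increases $c_y$ on the tight near-solutions with defect $e$, and keeps the slack constraints slack. We get an optimum with fewer tight near-solutions. This contradiction proves the claim.

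\medskip
Choose $g'$ as in the claim with $Z=g\oplus g'$ smallest. The set $Z$ meets $W_e$, and it has an even number of wires at each vertex. So it meets $W_b$ for some $b\ne e$. We show that $e$ and $b$ satisfy the lemma. Suppose instead that some $f^*$ has $\partial f^*=\{e,b\}$ and $c_y(f^*)<\OPT$. Define the valuation
\[
c'(f)=c_y(f)+\epsilon\,|(f\oplus g)\setminus Z|,
\]
with $\epsilon>0$ so small that $c'(f^*)<\OPT$. Every near-solution $f$ has $c'(f)\ge\mu$, with equality exactly when $f$ is tight and $f\oplus g\subseteq Z$.

Let $\rho$ be a new symbol. For a labeling with $\partial f\subseteq\{e,b,r\}$, define its \emph{trace} as $f\cap(W_e\cup W_b)$, with $\rho$ added if $r\in\partial f\setminus\{b\}$. Let $H(X)$ be the least value of $c'$ on such a labeling with trace $X$. Then $H$ is a valuation. It is a restriction of the quotient of $c'$ whose blocks are the single wires of $W_e\cup W_b$ and the remaining sets $W_{e'}$. If $b\ne r$, the symbol $\rho$ names the block $W_r$. If $b=r$, it occurs in no trace.

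If $b\ne r$, add a constant to $H$ on the sets containing $\rho$, so that the minimum over these sets equals the minimum over the sets avoiding $\rho$. In both cases let $N$ be the resulting family of minimizers, an even $\Delta$-matroid. It has the following two properties.
\begin{itemize}
\item[(a)] Some member avoids $\rho$, and every such member has odd intersection with $W_e$. Indeed, traces avoiding $\rho$ come from labelings with inconsistent set $\emptyset$ or $\{e,b\}$, and $f^*$ is cheaper than every solution.
\item[(b)] The traces of $g$ and $g'$ belong to $N$. Indeed $c'(g)=c'(g')=\mu$. If $b=r$, this is the least value of $H$, because $\mu<\OPT$. If $b\ne r$, it is the least value of $H$ on the sets containing $\rho$, since those come from near-solutions.
\end{itemize}
By Lemma~\ref{split} with $A=W_e$, some member of $N$ agrees with the trace of $g'$ on $W_e$ and with the trace of $g$ elsewhere. It is the trace of a labeling $g''$ with $\partial g''=\partial g$ and $c'(g'')=\mu$. Thus $g''$ is tight, has defect $e$, and satisfies $\dev_Q(g'')=\dev_Q(g')>0$. But $g\oplus g''\subseteq Z\setminus W_b$, contradicting the choice of $g'$.
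\end{proof}

\begin{theorem}\label{W}
If a solution exists, then $\OPT=\max_{y\ge0}L(y)$. The maximum is attained by weights for which the sets $K$ with $y_{(K,T)}>0$ form a laminar family.
\end{theorem}
\begin{proof}
We use induction on $|E|$. If $|E|\le1$, every labeling is a solution by parity, and $y=0$ suffices. Otherwise take $y^0,e,b$ from Lemma~\ref{merge}. Replace each $\omega_v(S)$ by $\omega_v(S)-\sum_Qy^0_Q\dev_Q(v,S)$, and pass to the quotient that contracts $\{e,b\}$. The solutions of the new instance are the images of the labelings with inconsistent set $\emptyset$ or $\{e,b\}$. So its optimum is finite and at least $\OPT-\sum_Qy^0_Q$.

By induction this optimum is the dual value of weights $y^1$ with laminar support. Expand their odd pairs. Since expansion preserves deviations, $L(y^0+y^1)$ is that dual value plus $\sum_Qy^0_Q$, and hence at least $\OPT$. Expanding sets and adding singletons both preserve laminarity.
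\end{proof}

\noindent{\bf Remark:} Suppose that the valuations are rational and given by lists. Once the laminar family is fixed, maximizing $L(y)$ is a linear program with one constraint per listed set, apart from nonnegativity. A basic optimum is a certificate of polynomial size. The proof above shows that it exists, but is not a polynomial time algorithm for finding it.

\subsection{Linear Program Formulation}

In an edge CSP we identify a solution with its set of picked edges.

\begin{corollary}\label{poly}
In an edge CSP with even $\Delta$-matroid constraints, $x\in\mathbb R^E$ lies in the convex hull of the solutions if and only if there are numbers $p_{vS}\ge0$, for $v\in V$ and $S\in M_v$, such that
\[
\begin{array}{ll}
\sum_Sp_{vS}=1&\mbox{for every vertex $v$,}\\[3pt]
\sum_{S\ni e}p_{vS}=x_e&\mbox{for every edge $e$ and each end $v$ of $e$,}\\[3pt]
\sum_v\sum_Sp_{vS}\,\dev_Q(v,S)\ge1&\mbox{for every odd pair $Q$.}
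\end{array}
\]
\end{corollary}
\begin{proof}
Necessity follows from (\ref{odd}). Conversely let $x,p$ satisfy the system. Summing the last inequality over the pairs of a barrier shows that no barrier has positive value. So a solution exists, by Theorem~\ref{TB}. Given $w\in\mathbb R^E$, put $\omega_v(S)=w(S)/2$ for $S\in M_v$, and take $y$ from Theorem~\ref{W}. Then
\[
w\cdot x=\sum_{v,S}p_{vS}\,\omega_v(S)\ \ge\ \sum_Qy_Q+\sum_{v,S}p_{vS}\Big(\omega_v(S)-\sum_Qy_Q\dev_Q(v,S)\Big)\ \ge\ L(y)=\OPT.
\]
Hence no hyperplane separates $x$ from the solutions.
\end{proof}

\subsection{Connections to Other Problems}\label{sec:conn}

{\bf Perfect Matching.}
When each vertex picks one edge, $p$ is determined by $x$. The inequality for $(K,T)$ counts each edge leaving $T$ exactly once, and all other edges with nonnegative coefficients. It is therefore implied by $x(\delta(T))\ge1$, and Corollary~\ref{poly} gives Edmonds' theorem \cite{Ed2}.

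\medskip\noindent{\bf Weight Splitting.}
Let $V=\{1,2\}$, so that a solution is a set feasible for both valuations. The pair $(K,\{2\})$ subtracts $y_Q$ times the parity of $|S\cap K|$ from $\omega_1$ and adds it to $\omega_2$, and the constants cancel. The pair $(K,\{1\})$ does the opposite. So if $\omega_1+\omega_2$ is finite somewhere, Theorem~\ref{W} reads
\[
\min(\omega_1+\omega_2)=\max_\varphi\big[\min(\omega_1-\varphi)+\min(\omega_2+\varphi)\big],\qquad
\varphi(S)=\sum_{K\in\mathcal L}z_K\,(|S\cap K|\bmod2),
\]
where $\mathcal L$ is laminar and the $z_K$ are real. For valuated matroids a linear $\varphi$ suffices \cite{Frank,Mur}. Laminar parity functions play the same role for valuated $\Delta$-matroids.

\medskip\noindent{\bf Active Time.}
Consider the two-processor problem of \cite{CGK} with preemption at integer times, and require the slots of each job to form a basis of an arbitrary matroid. Create an element for each admissible job--slot pair, and one extra element $z$. A job picks one of its bases. A slot picks either nothing or two elements from its own pairs and $z$, and pays $1/2$ per element. If the total job length is odd, add $z$ to every set of one job. Solutions then correspond to schedules, and cost equals active time. So Theorem~\ref{W} gives a min--max formula for this scheduling problem.

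\section{Conclusion}

We extended the Tutte--Berge formula, the Edmonds--Gallai structure and the perfect matching polytope theorem to even $\Delta$-matroid constraints. In all three, the vertices interact only through the parities of their choices on a disjoint or laminar family of sets.

We do not know whether the dual of Theorem~\ref{W} can be taken half-integral when the costs are integers. It would also be interesting to find a formula for arbitrary $\Delta$-matroids. The three-element example above shows that such a formula needs more than odd pairs.

\end{document}
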